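# At most two geodesics in every direction: first passage percolation on planar hyperbolic groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Basu and Mj proved that in first passage percolation on a hyperbolic group the number of disjoint geodesic rays with a common direction is bounded. They left open whether the bound is two for planar Cayley graphs. We prove that it is, for every atomless weight distribution with an exponential moment and for rays with arbitrary starting points. For one-ended planar Cayley graphs we also show that the directions of non-coalescence form a set of Hausdorff dimension zero and of cardinality continuum, and that Busemann functions are continuous in the direction. The first result follows from an exponential gap between $k$-arm and $(k+1)$-arm probabilities, valid on every hyperbolic group. Planarity cannot be dropped: on every non-elementary hyperbolic group, a change of generators can make the multiplicity arbitrarily large.

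## 1. Introduction

Let $G$ be a non-elementary hyperbolic group with identity $o$ and Gromov boundary $\partial G$. Let $\Gamma$ be its Cayley graph for a finite symmetric generating set. Give the edges i.i.d. weights $\omega_e\ge0$ with law $\rho$. As in [BM2], we assume throughout that

$$\rho\text{ has no atoms and }\int e^{\lambda t}\,\rho(dt)<\infty\text{ for some }\lambda>0 .$$

The passage time $T(x,y)$ is the least weight of a path from $x$ to $y$. A *geodesic* is a minimizing path, and a *ray* is a one-sided infinite path whose finite subpaths are geodesics. For the graph metric $d$ we say *word geodesic* and *word ray*. Disjoint means vertex-disjoint.

For $\xi\in\partial G$, let $m_x(\xi)$ be the number of rays from $x$ converging to $\xi$. Let $m(\xi)$ be the supremum of the sizes of families of disjoint rays converging to $\xi$, with arbitrary starting points. Put

$$\mathcal E_k^x=\{\xi:m_x(\xi)\ge k\}\ \subset\ \mathcal E_k=\{\xi:m(\xi)\ge k\}.$$

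Thus $\mathcal E_2$ is the set of directions in which coalescence fails. The multiplicity of $\xi$ in any of the forward or backward geodesic trees of [BM2] is at most $m(\xi)$. Hausdorff dimension refers to a visual metric with parameter $\varepsilon_0$.

### Previous results

The best known results are those of Basu and Mj [BM2, Theorem 1.19], restated in their 2026 survey [BM3] and building on [BT, BM1]. Almost surely:

1. $\mathcal E_2^o$ is dense if $G$ is not virtually free.
2. $\mathcal E_2^o$ is uncountable if $\dim_{\rm top}\partial G>1$.
3. $\mathcal E_2^o$ is countable if $G$ acts cocompactly on $\mathbb H^2$ with $\Gamma$ embedded in $\mathbb H^2$.
4. Some direction has $m_o(\xi)\ge\dim_{\rm top}\partial G+1$.
5. $\dim_H\mathcal E_2<\dim_H\partial G$.
6. The multiplicity is bounded by an unspecified constant.

They state that they cannot solve the "no three geodesics" (N3G) problem, which asks whether the constant in (6) is two in the planar case. N3G was proved using integrability for exponential last passage percolation [C, JRS] and the directed landscape [Bu]. See also the recent preprint [P] on the Euclidean corner growth model. It is also known for the hyperbolic radial spanning tree [CFT], which is not a first passage tree.

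### New results

Call $\Gamma$ *properly planar* if it embeds in $\mathbb R^2$ with finitely many vertices in each bounded set. This includes the setting of (3).

**Theorem A.** *If $\Gamma$ is properly planar, then almost surely:*

*(i) $m(\xi)\le2$ for every $\xi\in\partial G$.*

*(ii) $\dim_H\mathcal E_2=0$.*

*(iii) For all $x,x'\in G$ and all $\xi\in\partial G$, the limit*
$$b_\xi(x,x')=\lim_{y\to\xi}\big(T(x,y)-T(x',y)\big)$$
*exists. The map $\xi\mapsto b_\xi(\cdot,o)$ is a homeomorphism from $\partial G$ onto the horofunction boundary of $(G,T)$.*

*(iv) For every $\xi$ there is a vertex $x$ with $m_x(\xi)=1$.*

*(v) If $G$ is one-ended, $\mathcal E_2$ has the cardinality of the continuum.*

Part (i) solves the N3G problem, and it is sharp by (1). Part (ii) is the optimal form of (5) in the planar case. Part (iv), together with (1), shows that $\mathcal E_2^x$ depends on $x$, which answers [BM2, Question 5.11].

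Parts (iii)–(v) are the opposite of what happens in exponential last passage percolation. There the directions of non-coalescence are countable, do not depend on the base point, and are the discontinuities of the Busemann process [JRS].

The next result holds for every $\Gamma$. For a fixed radius $R$, let $A_k(u,v)$ be the event that $k$ disjoint geodesics join the word balls $B(u,R)$ and $B(v,R)$. Put

$$Z_k(n)=\sum_{v:\,d(o,v)=n}\mathbb P(A_k(o,v)),\qquad h_k=\limsup_n\frac1n\log Z_k(n).$$

**Theorem B.** *There is $R_0$ such that for every integer $R\ge R_0$ there are $c,C>0$ with*
$$Z_{k+1}(n)\le Ce^{-cn}\big(1+Z_k(n)\big)\qquad\text{for all }k,n\ge1. \tag{1.1}$$
*In particular, $h_{k+1}\le\max(h_k,0)-c$. Almost surely $\mathcal E_k=\emptyset$ if $h_k<0$, and $\dim_H\mathcal E_k\le h_k/\varepsilon_0$ otherwise.*

Since $h_1$ is the growth rate of $\Gamma$, this contains (5) and (6). The new point is that each $Z_{k+1}$ is compared with $Z_k$, whatever the size of $Z_k$.

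**Theorem C.** *Let $\rho$ be uniform on $[1,2]$. For every non-elementary hyperbolic group and every $k\ge2$, there is a Cayley graph on which $\mathcal E_k^o$ has cardinality continuum with positive probability. Almost surely this holds for $\mathcal E_k^x$ for some $x$.*

Applied to a surface group, Theorems A and C show that the maximal multiplicity depends on the generating set and can exceed the bound in (4). This answers [BM2, Question 5.10]. Section 7 adds short improvements of (2) and (4). We do not determine the maximal multiplicity on a given non-planar graph.

To prove N3G, we combine (1.1) with the planar estimate $Z_2(n)\le Cn^2$, obtained by mass transport (see [LP, Chapter 8]). The proof of (1.1) applies Harris' inequality to the weights off a family of geodesics. Dembin, Elboim and Peled [DEP] used this device for a single geodesic in $\mathbb Z^2$.

## 2. Preliminaries

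Write $|v|=d(o,v)$ and $B_n=B(o,n)$. Let $D$ be the degree of $\Gamma$, and set $\alpha=1+\log(D+1)$, so that $|B_n|e^{-\alpha n}\le e^{-n}$. Fix an integer $\delta\ge1$ such that word triangles are $\delta$-slim and the Gromov product satisfies
$$(x|z)_o\ge\min\{(x|y)_o,(y|z)_o\}-\delta.$$
Paths are self-avoiding, and $|\pi|$ is the number of edges of $\pi$. Constants $c,C$ are deterministic and may change from line to line. Events that assert the existence of a boundary point are analytic, so we work with completed measures.

We use the following almost sure facts [BM2, Section 1.2 and Theorems 1.13, 3.11].

* **(F1)** Any $x,y$ are joined by a unique geodesic $\gamma(x,y)$. The geodesics from $x$ form a spanning tree $\mathcal T_x$.
* **(F2)** The inclusion $\mathcal T_x\to\Gamma$ extends continuously to the compactifications, and the boundary map $\psi_x:\partial\mathcal T_x\to\partial G$ is onto. In particular, if $y_j\to\xi$, every subsequential limit of $\gamma(x,y_j)$ is a ray converging to $\xi$.
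* **(F3)** Any two distinct boundary points are joined by a bi-infinite geodesic.

By (F1), two rays that meet infinitely often coalesce.

We need a version of the localization estimates of [BT, BM2] that uses only lower and upper bounds for the weights. Let $(X_e,Y_e,\omega_e)$ be i.i.d. triples with
$$0\le X_e\le\omega_e\le Y_e,$$
where $Y_e$ has an exponential moment. Write $X(\pi)$ and $Y(\pi)$ for sums along a path.

Given $0<a<b$ and an integer $N\ge1$, call a vertex $z$ *$N$-bad* if some path $\pi$ starting in $B(z,N)$ satisfies
$$|\pi|=N\text{ and }X(\pi)<aN,\qquad\text{or}\qquad|\pi|\le N\text{ and }Y(\pi)>bN .$$
Call $z$ *bad* if it is $N$-bad for some $N$, and *good* otherwise. Goodness depends only on $(X,Y)$. If $z$ is good, then
$$T(z,w)\le b\,d(z,w)\quad\text{for all }w. \tag{2.1}$$

**Lemma 2.1.** *For $\eta\in(0,1)$ there is $p_0=p_0(\eta,D)>0$ with the following property. If $\mathbb P(X_e=0)<p_0$, then $a,b$ can be chosen so that:*

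*(a) $\mathbb P(z\text{ is }N\text{-bad})\le e^{-\alpha N}$ for all $N$.*

*(b) A given word geodesic of length $n\ge1$ has more than $\eta n$ bad vertices with probability at most $e^{-\alpha n}$.*

*(c) Almost surely, the good vertices have lower density at least $1-\eta$ on every word ray from $o$.*

*Proof.* At most $(D+1)^{2N}$ paths occur in the definition of $N$-bad. If $|\pi|=N$ and $X(\pi)<aN$, at least half the edges of $\pi$ have $X_e<2a$. Hence, for small $\lambda>0$,
$$\mathbb P(z\text{ is }N\text{-bad})\le(D+1)^{2N}\Big(2^N\,\mathbb P(X_e<2a)^{N/2}+\big(e^{-\lambda b}\,\mathbb Ee^{\lambda Y_e}\big)^N\Big).$$
For any given $\theta\le1/4$, this is at most $\theta^N$ for all $N$, provided $p_0$ and $a$ are small and $b$ is large.

Let $z_0,\dots,z_n$ be a word geodesic with more than $\eta n$ bad vertices. For each bad $z_i$, choose $N_i$ such that $z_i$ is $N_i$-bad. By the Vitali covering lemma, the integer intervals $[i-2N_i,i+2N_i]$ have a disjoint subfamily with $\sum N_i\ge\eta n/15$. The corresponding balls $B(z_i,2N_i)$ are disjoint, so the corresponding events are independent. A union bound over all such families gives probability at most
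$$\theta^{\eta n/30}\Big(1+\sum_{N\ge1}\theta^{N/2}\Big)^{n+1}\le 2^{n+1}\theta^{\eta n/30}.$$
Taking $\theta$ small gives (a) and (b). There are at most $D^n$ word geodesics of length $n$ from $o$, so Borel–Cantelli gives (c). ∎

**Lemma 2.2.** *For $t\ge0$ there is an integer $K(t)=K(t,a,b,\delta)\ge1$ such that, if $z$ is good and a word geodesic from $x$ to $y$ meets $B(z,t)$, then $\gamma(x,y)$ meets $B(z,K(t))$.*

*Proof.* Let $z_0,\dots,z_n$ be the word geodesic, with $d(z,z_i)\le t$. Put $f(j)=d(z_j,\gamma(x,y))$. Choose $j$ maximizing $f(j)-|j-i|/4$, and set $s=f(j)$. Then
$$f(i)\le s,\qquad|j-i|\le4s,\qquad f(j')\le s+|j'-j|/4\ \text{ for all }j'.$$
It suffices to bound $s$, so assume $s\ge\max(t,1)$.

Let $j_-=\max(j-4s,0)$ and $j_+=\min(j+4s,n)$. Let $u_\pm$ be vertices of $\gamma(x,y)$ closest to $z_{j_\pm}$, so $d(u_\pm,z_{j_\pm})\le2s$. A word geodesic from $z_{j_\pm}$ to $u_\pm$ is either a single vertex of $\gamma(x,y)$, or starts at distance $4s$ from $z_j$. Joining these two word geodesics by $\gamma(u_-,u_+)$ gives a walk from $z_{j_-}$ to $z_{j_+}$ that stays at distance at least $s$ from $z_j$.

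A word geodesic lies within $\delta\log_2L+1$ of any walk of length $L\ge1$ with the same endpoints [BH, III.H.1.6]. Therefore
$$|\gamma(u_-,u_+)|\ge2^{(s-1)/\delta}-4s.$$

On the other hand, $d(z,u_-)\le11s$ and $d(u_-,u_+)\le12s$. Since $z$ is not $12s$-bad, $T(u_-,u_+)\le12bs$. Since $z$ is not $N$-bad for $N=\lceil13bs/a\rceil$, it follows that $|\gamma(u_-,u_+)|<N$. The two bounds on $|\gamma(u_-,u_+)|$ bound $s$. ∎

Word quadrilaterals are $2\delta$-slim, so Lemma 2.2 has two consequences.

* **(L1)** If a good vertex $z$ lies on a word geodesic from $u$ to $v$, then every geodesic from $B(u,R)$ to $B(v,R)$ meets $B(z,K(R+2\delta))$.
* **(L2)** Let a good vertex $z$ lie on a word ray from $o$ to $\xi$, with $|z|>|x|+2\delta$. Then $\gamma(x,y)$ meets $B(z,K(2\delta))$ for all $y$ close enough to $\xi$. So does every ray from $x$ converging to $\xi$.

The *standard choice* is $X=Y=\omega$ and $\eta=1/2$. Let $R_0$ be the resulting $K(2\delta)$.

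**Lemma 2.3.** *There is an integer $\Lambda$ such that the event*
$$\mathcal L_n=\{|\gamma(x,y)|\le\Lambda n\text{ for all }x,y\in B_n\}$$
*has probability at least $1-2e^{-\alpha n}$.*

*Proof.* Use the standard choice and take $\Lambda>2b/a$. If $o$ is not $n$-bad, then $T(x,y)\le2bn$ on $B_n$. If $o$ is not $\Lambda n$-bad, every path of length $\Lambda n$ starting in $B_n$ weighs more than $2bn$. Apply Lemma 2.1(a). ∎

## 3. Proof of Theorem B

### The gap inequality

**Parameters.** There are $q_0<q$ such that $\rho((q,\infty))>0$ and, for i.i.d. weights,
$$\mathbb P(\omega_1+\dots+\omega_n>q_0n)\le e^{-\alpha n}\quad\text{for all }n\ge1. \tag{3.1}$$
If $\rho$ has unbounded support, this is Chernoff's bound. Otherwise let $\beta$ be the maximum of the support. Since $\rho(\{\beta\})=0$, some $\lambda>0$ has $\mathbb Ee^{\lambda(\omega_e-\beta)}\le e^{-\alpha-1}$. Take $q_0=\beta-1/\lambda$ and $q\in(q_0,\beta)$.

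The case $n=1$ of (3.1) shows that $q_0>0$ and that $p:=\rho((q,\infty))<1$. Fix $q_1\in(q_0,q)$ and set $\eta=(1-q_0/q_1)/4$.

Sample independent variables
$$X_e\sim\rho(\cdot\mid[0,q]),\qquad Y_e\sim\rho(\cdot\mid(q,\infty)),\qquad \sigma_e\sim\mathrm{Bernoulli}(p).$$
Set $\omega_e=X_e$ if $\sigma_e=0$, and $\omega_e=Y_e$ if $\sigma_e=1$. Choose $a,b$ by Lemma 2.1. Goodness is then independent of $\sigma$. Let $K=K(R+2\delta)$, and fix an integer $\ell$ with
$$q(\ell-2K)>q_1\ell+6bK. \tag{3.2}$$

Fix $v$ with $|v|=n\ge\ell/\eta$, and a word geodesic $o=z_0,\dots,z_n=v$. Let $\mathcal G$ be the event that this word geodesic has at most $\eta n$ bad vertices and weight at most $q_0n$. Then $\mathbb P(\mathcal G^c)\le2e^{-\alpha n}$.

**Usable and blocked indices.** Let $\pi=(\pi_1,\dots,\pi_k)$ be a deterministic tuple of disjoint paths from $B(o,R)$ to $B(v,R)$. Call $i\in\{0,\dots,n-\ell\}$

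* *usable* if $z_i,z_{i+\ell}$ are good and some subpath of $\pi_1$ joining $B(z_i,K)$ to $B(z_{i+\ell},K)$ weighs at most $q_1\ell+2bK$;
* *blocked* if $\sigma_e=1$ for every edge in $B(z_i,\ell)$ that is not an edge of $\pi$.

Let $\mathcal O_\pi$ be the event that all the $\pi_j$ are geodesics. Let $\mathcal H_\pi$ be the event that at least $\eta n$ indices are usable and no usable index is blocked. We claim that
$$A_{k+1}(o,v)\cap\mathcal G\subset\bigcup_\pi(\mathcal O_\pi\cap\mathcal H_\pi). \tag{3.3}$$

To see this, let $\pi_1,\dots,\pi_{k+1}$ be disjoint geodesics witnessing $A_{k+1}(o,v)$, and let $\pi$ consist of the first $k$. On $\mathcal G$, the weights of the segments $z_i,\dots,z_{i+\ell}$ sum to at most $\ell q_0n$. So at most $(1-4\eta)n$ of these segments weigh more than $q_1\ell$. At most $2\eta n$ have a bad endpoint. This leaves at least $2\eta n-\ell\ge\eta n$ indices, and each is usable by (L1) and (2.1).

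Now let $i$ be any usable index. By (2.1), $T(z_i,z_{i+\ell})\le q_1\ell+4bK$. By (L1) and (2.1), $\pi_{k+1}$ has a subpath from $B(z_i,K)$ to $B(z_{i+\ell},K)$ of weight at most $q_1\ell+6bK$. This subpath has at least $\ell-2K$ edges. Its first $\ell-2K$ edges lie in $B(z_i,\ell)$ and are not edges of $\pi$. If $i$ were blocked, each of them would weigh more than $q$, contradicting (3.2). This proves (3.3).

**Harris' inequality.** Fix $\pi$. Condition on $X$, on $Y$, and on $\sigma_e$ for the edges of $\pi$. This determines the usable indices. In the remaining independent variables $\sigma_e$, the event $\mathcal O_\pi$ is increasing and $\mathcal H_\pi$ is decreasing.

If at least $\eta n$ indices are usable, then at least $\eta n/(2\ell+1)$ of them lie in one residue class modulo $2\ell+1$. These indices are blocked independently, each with probability at least $p^{D|B_\ell|}$. So the conditional probability of $\mathcal H_\pi$ is at most $e^{-cn}$, with $c>0$ independent of $k$, $v$ and $\pi$.

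Harris' inequality says that an increasing event and a decreasing event are negatively correlated under a product measure. Applying it conditionally and averaging gives
$$\mathbb P(\mathcal O_\pi\cap\mathcal H_\pi)\le e^{-cn}\,\mathbb P(\mathcal O_\pi).$$

A tuple of geodesics is determined by its endpoints, so $\sum_\pi\mathbb P(\mathcal O_\pi)\le|B_R|^{2k}\,\mathbb P(A_k(o,v))$. We may assume $k\le|B_R|$, since otherwise $A_{k+1}$ is empty. Thus
$$\mathbb P(A_{k+1}(o,v))\le Ce^{-cn}\,\mathbb P(A_k(o,v))+2e^{-\alpha n}.$$
Summing over $v$ and adjusting $c,C$ gives (1.1).

### From arms to directions

Use the standard choice. Let $\xi\in\mathcal E_k$, and take $k$ disjoint rays converging to $\xi$ and a word ray from $o$ to $\xi$. By (L2), $A_k(u,v)$ holds for all good $u,v$ far enough along the word ray.

Let $\mathrm{Sh}_u(v)\subset\partial G$ be the set of endpoints of word rays from $u$ through $v$. By Lemma 2.1(c), there is $u$ such that $\xi\in\mathrm{Sh}_u(v)$ for infinitely many $v$ for which $A_k(u,v)$ holds. For each fixed $u$ and each $s>h_k$,
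$$\mathbb E\sum_{v\ne u}\mathbf 1_{A_k(u,v)}e^{-s\,d(u,v)}=\sum_{n\ge1}Z_k(n)e^{-sn}<\infty .$$

If $h_k<0$, take $s=0$ to get $\mathcal E_k=\emptyset$. Otherwise use $\operatorname{diam}\mathrm{Sh}_u(v)\le C_ue^{-\varepsilon_0d(u,v)}$. The set of points in infinitely many of these shadows then has zero $(s/\varepsilon_0)$-dimensional Hausdorff measure. Take the union over $u$ and let $s\downarrow h_k$. ∎

## 4. The planar two-arm estimate

In Sections 4 and 5, $\Gamma$ is properly planar. Since $G$ contains a non-abelian free group, it is non-amenable. So there is $\iota>0$ such that at least $\iota|I|$ edges leave any finite vertex set $I$.

**Lemma 4.1.** *Let $U,U'$ be disjoint finite subtrees of $\Gamma$, each of intrinsic diameter at most $L$. Then at most $C(L+1)$ edges join $U$ to $U'$.*

*Proof.* Assume there are at least two joining edges. Any two of them, $e$ and $e'$, determine a cycle $\mathcal C(e,e')$ in $U\cup U'\cup\{e,e'\}$, of length at most $2L+2$. Choose $e,e'$ so that the region inside this cycle is maximal under inclusion.

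Suppose a third joining edge $f$ lies outside the cycle. Extend $f$ within $U$ and within $U'$ until it first meets the cycle at each end. Together with the cycle, this forms a theta graph whose three arcs contain $e,e',f$ respectively. The inside of $\mathcal C(e,e')$ is one of its faces. Its unbounded face is therefore bounded by $\mathcal C(e,f)$ or $\mathcal C(e',f)$, and that cycle encloses a strictly larger region. This contradicts maximality.

So each endpoint of each joining edge lies on the cycle or in the finite set $I$ of vertices inside it. All edges leaving $I$ end on the cycle, so $\iota|I|\le D(2L+2)$. The bound follows. ∎

**Proposition 4.2.** *For each $R$, $\ \sum_{j=1}^nZ_2(j)\le Cn^2$.*

*Proof.* We may assume $n\ge R$. Say that $w$ *splits* $y,y'$ if $\gamma(w,y)\cap\gamma(w,y')=\{w\}$. Equivalently, either $w\in\{y,y'\}$, or $y,y'$ lie in different components of $\mathcal T_w-w$.

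When bounding the expected size of a set of edges in $B_n$, we may work on $\mathcal L_n$. Its complement contributes at most $2D|B_n|e^{-\alpha n}\le2D$.

*Step 1: the expected number of edges in $B_n$ whose endpoints are split by $o$ is at most $Cn$.*

The forest $\mathcal T_o-o$ has at most $D$ components. On $\mathcal L_n$, the vertices of $B_n$ in any one component span a subtree of diameter at most $2\Lambda n$. Apply Lemma 4.1 to each pair of these subtrees, and add the $D$ edges at $o$.

*Step 2: for distinct $x,x'\in B_R$, the set $W$ of vertices splitting $x,x'$ satisfies $\mathbb E|W\cap B_n|\le Cn$.*

Join $x$ to $x'$ by a path $x_0,\dots,x_j$ in $B_R$ with $j\le2R$. Every $w\in W$ splits some pair $x_i,x_{i+1}$. By translation invariance,
$$\mathbb P(w\text{ splits }x_i,x_{i+1})=\mathbb P(o\text{ splits }w^{-1}x_i,\,w^{-1}x_{i+1}).$$
The map $w\mapsto(w^{-1}x_i,w^{-1}x_{i+1})$ sends $B_n$ injectively to oriented edges in $B_{n+R}$. Sum over $w$ and $i$, and use Step 1.

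*Step 3: counting edges across which the merging point changes.*

Keep $x,x'$ fixed. For any $y$, the geodesics $\gamma(y,x)$ and $\gamma(y,x')$ agree up to a vertex $w(y)$ and are disjoint afterwards. Then $w(y)\in W$, and $w(\cdot)$ is constant on $\gamma(y,w(y))$. Hence the nonempty sets
$$U_w=\bigcup\{\gamma(y,w):y\in B_n,\ w(y)=w\}$$
are disjoint finite subtrees of $\mathcal T_x$ that cover $B_n$. On $\mathcal L_n$, each has diameter at most $2\Lambda n$, and there are at most $N=|W\cap B_{(\Lambda+1)n}|$ of them.

Contracting these trees gives a planar graph. By Euler's formula, at most $3N$ pairs of them are adjacent. Lemma 4.1 and Step 2 now give
$$\mathbb E\,\#\{\text{edges }yy'\text{ in }B_n:\ w(y)\ne w(y')\}\le Cn\,\mathbb EN+2D\le Cn^2. \tag{4.1}$$

*Step 4: conclusion.*

Suppose $A_2(o,v)$ is witnessed by disjoint geodesics $\gamma(x,y)$ and $\gamma(x',y')$, with $x,x'\in B_R$. For this pair $x,x'$, we have $w(y)\in\gamma(x,y)$ and $w(y')\in\gamma(x',y')$. So $w(y)\ne w(y')$, and $w(\cdot)$ changes across some edge in $B(v,R)$. Each edge lies in at most $|B_R|$ such balls. Sum (4.1), with $n+R$ in place of $n$, over the pairs $x,x'$. ∎

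**Proof of Theorem A(i), (ii).** Take $R=R_0$. Proposition 4.2 gives $h_2\le0$, and (1.1) gives $Z_3(n)\le Cn^2e^{-cn}$. By Theorem B, almost surely $\mathcal E_3=\emptyset$ and $\dim_H\mathcal E_2=0$. ∎

## 5. Busemann functions

Fix $x,x'$, and put
$$\Phi(y)=T(x,y)-T(x',y),\qquad\Phi^+(\xi)=\limsup_{y\to\xi}\Phi(y).$$
The triangle inequality shows that $|\Phi|\le T(x,x')$ and that
$$\Phi(u)\le\Phi(y)\ \text{ if }u\in\gamma(x,y),\qquad\Phi(u)\ge\Phi(y)\ \text{ if }u\in\gamma(x',y). \tag{5.1}$$
Let $I_s\subset\partial G$ be the set of common limit points of $\{\Phi\le s\}$ and $\{\Phi>s\}$.

**Lemma 5.1.** *There is a deterministic $M$ such that $|I_s|\le M$ almost surely.*

*Proof.* Let $U$ be the union of the $\gamma(x,y)$ over $y\in B_n$ with $\Phi(y)\le s$. Let $U'$ be the union of the $\gamma(x',y)$ over $y\in B_n$ with $\Phi(y)>s$. These trees are disjoint by (5.1). Almost surely $\mathcal L_n$ holds for all large $n$. Then Lemma 4.1 shows that at most $C_1n$ edges in $B_n$ join $\{\Phi\le s\}$ to $\{\Phi>s\}$.

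Use the standard choice. Let $\xi\in I_s$, and let $z$ be a good vertex far along a word ray from $o$ to $\xi$. By (L2) and (5.1), $B(z,R_0)$ meets both sets, so it contains a joining edge. Word rays to distinct points are eventually disjoint. By Lemma 2.1(c), any $j$ distinct points of $I_s$ therefore give at least $(j/2-o(1))\,n/|B_{R_0}|$ joining edges in $B_n$. Hence $j\le2C_1|B_{R_0}|$. ∎

**Proposition 5.2.** *Almost surely $\Phi$ has a limit at every point of $\partial G$.*

*Proof.* It suffices to show, for fixed rationals $s<t$, that
$$J=\{\xi\in I_s:\Phi^+(\xi)>t\}$$
is almost surely empty. The idea is that a jump of $\Phi$ can be reduced, without being destroyed, by a bounded modification arbitrarily far from $o$.

**The coupling.** Put $\varepsilon=(t-s)/2$, and fix $p\in(0,1)$ with $p<p_0(1/2,D)$. Partition $[0,\infty)$ into intervals of length $\varepsilon$. Divide each interval of positive $\rho$-mass into a lower part carrying a fraction $p$ of that mass, and an upper part.

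Independently for each edge, choose an interval according to $\rho$. Sample $\omega^0_e$ and $\omega^1_e$ from $\rho$ conditioned on its lower and upper part, respectively. Take an independent $\sigma_e\in\{0,1\}$ with $\mathbb P(\sigma_e=0)=p$, and set $\omega_e=\omega_e^{\sigma_e}$. Then $\omega_e$ has law $\rho$.

Define goodness using $\eta=1/2$ and
$$X_e=\omega_e-\omega_e^0\in[0,\varepsilon],\qquad Y_e=\omega_e.$$
Lemma 2.1 applies because $\mathbb P(X_e=0)=p$. Let $K=K(2\delta)$.

To *reset* an edge means to set $\sigma_e=0$, which lowers its weight by $X_e$. After resetting a fixed finite set $F$, the law of the configuration has density at most $p^{-|F|}$. In particular, (F1) holds almost surely after all finite resets.

Define two random subsets of the sphere $\{|v|=n\}$.

* $V_n$ consists of the good $v$ that lie on a word ray from $o$ to a point of $J$.
* $V'_n$ consists of the $v$ with $\max_{B(v,K)}\Phi>t$ that lie on a word ray from $o$ to some $\xi\in I_s$ with $\Phi^+(\xi)<t$.

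Word rays from $o$ with the same endpoint stay uniformly close, so Lemma 5.1 bounds $|V'_n|$ by a constant. Also, $V'_n$ is empty for large $n$. Otherwise, since $I_s$ is finite, vertices with $\Phi>t$ would accumulate at a point with $\Phi^+<t$. By dominated convergence,
$$\mathbb E|V'_n|\to0. \tag{5.2}$$

Fix integers $\ell>\ell_0\ge K$ with $a\ell_0>2bK$ and $a\ell-\varepsilon\ell_0>8bK$.

**Claim.** *If $n>|x|+|x'|+2\delta$ and $v\in V_n$, then resetting some set of edges in $B(v,K+\ell)$ gives a configuration in which $v\in V'_n$.*

Let $v$ lie on a word ray from $o$ to $\xi\in J$. Take $y_j\to\xi$ with $\Phi(y_j)\le s$. By (F2) and (5.1), a subsequential limit of $\gamma(x,y_j)$ is a ray $L$ from $x$ to $\xi$ on which $\Phi\le s$. By (L2), $L$ has a vertex $L_0\in B(v,K)$. Denote the subsequent vertices by $L_1,L_2,\dots$. Since $v$ is good,
$$X(L[0,N])\ge aN\qquad(N\ge K). \tag{5.3}$$

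For $\ell_0\le i\le\ell$, let $T_i,\Phi_i$ be the quantities obtained after resetting the edges of $L[\ell_0,i]$. Thus $\Phi_{\ell_0}=\Phi$. We prove three statements.

*(a) $L$ remains a ray, and $\Phi_i\le s$ on $L$.*

For $y\in L$ beyond $L_i$, the part of $L$ from $x$ to $y$ loses weight $X(L[\ell_0,i])$, and no path loses more. So it remains a geodesic, and $\Phi_i(y)\le\Phi(y)\le s$. For earlier vertices of $L$, use (5.1).

*(b) $\max_{B(v,K)}\Phi_i>t$.*

Take $y$ close to $\xi$ with $\Phi(y)>t$. Applying (L2) and (5.1) to $\gamma(x',y)$ gives $u\in B(v,K)$ with $\Phi(u)>t$. By (2.1) and (5.3),
$$T(x,u)\le T(x,L_0)+2bK<T(x,L_{\ell_0}).$$
By (a), any path from $x$ that uses a reset edge has new weight at least $T_i(x,L_{\ell_0})=T(x,L_{\ell_0})$. Hence $T_i(x,u)=T(x,u)$, and so $\Phi_i(u)\ge\Phi(u)>t$.

*(c) $\Phi_\ell^+(\xi)\le s$.*

Choose a good vertex $v'$ so far along the word ray that $B(v',K)$ misses the part of $L$ up to $L_\ell$. By (L2), $L_j\in B(v',K)$ for some $j>\ell$. For all $y$ close to $\xi$, the original geodesic $\gamma(x',y)$ contains vertices $u\in B(v,K)$ and $u'\in B(v',K)$. By (2.1) and (5.3),
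$$\begin{aligned}
T_\ell(u,u')&\le4bK+T(L_0,L_j)-X(L[\ell_0,\ell])\\
&\le 8bK+T(u,u')-(a\ell-\varepsilon\ell_0)<T(u,u').
\end{aligned}$$
Thus $T_\ell(x',y)<T(x',y)$. The new geodesic from $x'$ to $y$ must use a reset edge, so it meets $L$. By (5.1) and (a), $\Phi_\ell(y)\le s$. This proves (c).

One reset lowers each passage time by an amount in $[0,\varepsilon]$, so $\sup|\Phi_{i+1}-\Phi_i|\le\varepsilon$. Since $\Phi_{\ell_0}^+(\xi)>t$, statement (c) gives a first $i>\ell_0$ with $\Phi_i^+(\xi)<t$. For this $i$,
$$\Phi_i^+(\xi)\ge t-\varepsilon>s.$$
Together with (a), this shows that $\xi\in I_s$ in the new configuration. By (b), $v\in V'_n$ there. The claim is proved.

**Conclusion.** Sum over the boundedly many edge sets in $B(v,K+\ell)$ and use the density bound. The claim gives $\mathbb P(v\in V_n)\le C\,\mathbb P(v\in V_n')$ for large $n$. By (5.2),
$$\mathbb P(V_n\ne\emptyset)\le C\,\mathbb E|V'_n|\to0.$$
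On $\{J\ne\emptyset\}$, Lemma 2.1(c) shows that $V_n\neq\emptyset$ for a set of $n$ of lower density at least $1/2$. By Fatou's lemma,
$$\tfrac12\,\mathbb P(J\ne\emptyset)\le\liminf_N\frac1N\sum_{n\le N}\mathbb P(V_n\ne\emptyset)=0.\qquad∎$$

**Proof of Theorem A(iii).** Apply Proposition 5.2 to all pairs $x,x'$. Each $\Phi$ has a limit at every boundary point, so it extends continuously to $G\cup\partial G$. Thus $\xi\mapsto b_\xi(\cdot,o)$ is continuous. By compactness, its image is the set of all pointwise limits of $T(\cdot,y)-T(o,y)$ as $|y|\to\infty$, which is the horofunction boundary.

For $\xi\ne\xi'$, take distinct vertices $x,x'$ on a bi-infinite geodesic joining them, as given by (F3). Then
$$\{b_\xi(x,x'),\,b_{\xi'}(x,x')\}=\{T(x,x'),\,-T(x,x')\}. \tag{5.4}$$
So the map is injective, and hence a homeomorphism. ∎

**Proof of Theorem A(iv).** Let $L$ be a ray from $o$ to $\xi$. By (i), there is at most one other such ray. Choose $x\in L$ that does not lie on it, and let $L'$ be any ray from $x$ to $\xi$.

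Taking the limit along $L$ gives $b_\xi(o,x)=T(o,x)$. Along $L'$, the function $T(o,\cdot)-T(x,\cdot)$ starts at $T(o,x)$, is non-increasing by (5.1), and tends to $b_\xi(o,x)$. It is therefore constant. So $\gamma(o,x)$ followed by $L'$ is a ray from $o$ to $\xi$ through $x$, and it must equal $L$. Hence $m_x(\xi)=1$. ∎

**Proof of Theorem A(v).** Choose $x,x'$ as in (5.4). Since $G$ is one-ended, $\partial G$ is connected. So the image of $\xi\mapsto b_\xi(x,x')$ is a nondegenerate interval.

If $\xi\notin\mathcal E_2$, rays from $x$ and $x'$ to $\xi$ coalesce at some vertex $w$, and $b_\xi(x,x')=\Phi(w)$. Thus $\partial G\setminus\mathcal E_2$ has countable image. It follows that $\mathcal E_2$ has cardinality continuum. ∎

## 6. Proof of Theorem C

In this section $d$, $|\cdot|$, $\delta$ and balls refer to a fixed Cayley graph $\Gamma$. We run first passage percolation on the Cayley graph $\Gamma^{(r)}$ in which $u,u'$ are adjacent when $1\le d(u,u')\le r$. The integer $r$ will be large.

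**A tree of word geodesics.** The ShortLex normal forms of $G$ form a regular language [E]. This language consists of geodesic words, is closed under taking subwords, and grows exponentially. A deterministic automaton for it therefore has a state, on an accepting path, with two loops starting with different letters. Taking powers gives distinct words $w_1,w_2$ of a common length $l$, all of whose concatenations are normal forms.

Let $r=lN$ and $H=12\delta+2k$. Choose $Q\subset\{w_1,w_2\}^N$ representing elements at mutual distance greater than $H$, with $|Q|\ge2^N/|B_H|$. A *node* of generation $g$ is a sequence of $g$ words from $Q$. It determines a word geodesic $o=z_0,\dots,z_{gr}$.

Suppose two nodes, with word geodesics $(z_i)$ and $(z'_i)$, first differ in the $g$-th word. Then $d(z_{gr},z'_{gr})>H$. For $i\ge gr$, hyperbolicity gives $(z_{gr}|z'_{gr})_o\ge\min\{gr,(z_i|z'_i)_o\}-2\delta$. Hence
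$$(z_i|z'_i)_o<gr-H/2+2\delta,\qquad d(z_i,z'_i)>H-4\delta\qquad(i\ge gr). \tag{6.1}$$

For a node of generation $g\ge2$, call an edge $uu'$ of $\Gamma^{(r)}$ *critical* if
$$|u'|=|u|+r,\quad(g-1)r<|u'|\le gr,\quad d(u,z_{|u|})\le4\delta,\quad d(u',z_{|u'|})\le4\delta .$$
A node has at most $r|B_{4\delta}|^2$ critical edges, and none contains $o$. They include its $k$ *rail edges*
$$z_{(g-1)r-j}\,z_{gr-j},\qquad0\le j<k.$$

Nodes of different generations have disjoint sets of critical edges. By (6.1), so do nodes of the same generation with different parents. Finally, a rail edge of a node is not critical for any sibling, because $H-2k\ge4\delta$.

**A branching process.** Put $\kappa=r^{-2}$ and $\lambda=1+2\kappa$. Fix a node of generation one and declare it *alive*. Condition on the event that
$$\omega(o\,z_{r-j})=\tfrac12+\lambda\,\frac{r-j}r+\epsilon_{1,j}\quad\text{with }|\epsilon_{1,j}|\le\kappa\qquad(0\le j<k),$$
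and that all other edges at $o$ weigh at least $7/4$. For large $r$ this event has positive probability. Along descendants, define
$$\epsilon_{g,j}=\epsilon_{g-1,j}+\omega(z_{(g-1)r-j}\,z_{gr-j})-\lambda .$$

Call a child of an alive node *balanced* if $|\epsilon_{g,j}|\le\kappa$ for all $j$. Each of these $k$ conditions confines one rail weight to a subinterval of $[1,1+4\kappa]$ of length $2\kappa$. So, given the earlier generations, the children are balanced independently with probability $(2\kappa)^k$.

If at least two children are balanced, inspect the first two in a fixed order. Declare both alive if all their non-rail critical edges weigh at least $1+4\kappa$. In every other case, no child is alive.

By the disjointness properties above, the alive nodes of a generation reproduce conditionally independently. Each has two alive children with probability at least
$$\mathbb P\big(\mathrm{Bin}(|Q|,(2\kappa)^k)\ge2\big)\,\big(1-8\kappa r|B_{4\delta}|^2\big).$$
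Since $|Q|$ grows exponentially in $r$, this exceeds $3/4$ for large $r$. By comparison with a supercritical Galton–Watson tree, with positive probability there are continuum many infinite lines of alive nodes. By (6.1), they converge to distinct boundary points.

**The rails are rays.** Fix an infinite alive line, with word ray $(z_i)$. We show that each of the $k$ paths
$$o,\ z_{r-j},\ z_{2r-j},\ \dots\qquad(0\le j<k) \tag{6.2}$$
is a ray. Fix $n=Mr$, and put $\beta(u)=(u|z_n)_o$. This function is $1$-Lipschitz for $d$, takes values in $\frac12\mathbb Z$, and satisfies $\beta(z_i)=\min(i,n)$.

Let $\varphi(z_{gr-j})=\epsilon_{g,j}$ for $1\le g\le M$ and $0\le j<k$, and let $\varphi=0$ elsewhere. Define
$$f(o)=-\tfrac12,\qquad f(u)=\lambda\beta(u)/r+\varphi(u)\quad(u\ne o).$$
Along each of the first $M$ edges of each path (6.2), $f$ increases by exactly the weight of the edge. It therefore suffices to prove that $|f(u')-f(u)|\le\omega(uu')$ for every other edge. There are three cases.

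1. *The edge contains $o$.* The difference is at most $\frac12+\lambda+\kappa\le7/4$.

2. *The edge avoids $o$ and $|\beta(u')-\beta(u)|\le r-\frac12$.* The difference is at most $\lambda(1-\frac1{2r})+2\kappa$, which is at most $1$ for $r\ge8$.

3. *The edge avoids $o$ and $\beta(u')-\beta(u)=r$.* This forces $|u'|=|u|+r$ and $(u|u')_o=|u|$. By hyperbolicity,
$$\beta(u)\ge\min\{|u|,\beta(u)+r\}-\delta.$$
For $r>\delta$, it follows that $\beta(w)\ge|w|-\delta$ for $w=u,u'$. Since $\beta(z_{|w|})\ge\beta(w)$, hyperbolicity then gives $(w|z_{|w|})_o\ge|w|-2\delta$, that is, $d(w,z_{|w|})\le4\delta$. So the edge is critical for a node of our line. It is not a rail edge of generation greater than $M$, because $\beta$ changes by less than $r$ along those. Hence it is a non-rail critical edge, and the difference is at most $\lambda+2\kappa=1+4\kappa\le\omega(uu')$.

Since $M$ is arbitrary, the paths (6.2) are $k$ distinct rays from $o$ with the same limit. This proves the positive probability statement. The almost sure statement follows from ergodicity of the i.i.d. weights under $G$. ∎

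## 7. Two topological complements

These are direct consequences of (F2) and classical topology.

**Proposition 7.1.** *For every $\Gamma$, almost surely for all $x$:*

*(a) $\dim_{\rm top}\mathcal E^x_k\ge\dim_{\rm top}\partial G-k+1$ for $1\le k\le\dim_{\rm top}\partial G+1$.*

*(b) If $\partial G$ is a Sierpiński carpet or a Menger curve, then $\mathcal E_2^x$ has cardinality continuum.*

Part (a) contains (2) and (4). For $k=2$ it removes the Poincaré duality hypothesis from the lower bound in [BM2, Theorem 5.5]. Part (b) answers [BM2, Question 5.3].

*Proof.* (a) Freudenthal [F] proved the following. If $\psi:Z\to Y$ is a finite-to-one continuous surjection of compact metric spaces, and $0\le j\le\dim Y-\dim Z$, then the points with at least $j+1$ preimages form a set of dimension at least $\dim Y-j$. Apply this to $\psi_x$. Its domain is zero-dimensional, and it is finite-to-one by Theorem B.

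(b) If an arc in $\partial G$ missed $\mathcal E_2^x$, then $\psi_x$ would map a compact totally disconnected set homeomorphically onto that arc, which is impossible. Both spaces contain a copy of $(\text{Cantor set})\times[0,1]$, and hence continuum many disjoint arcs. Each of these arcs meets $\mathcal E_2^x$. ∎

## References

[BH] M. Bridson, A. Haefliger, *Metric Spaces of Non-Positive Curvature*, Springer, 1999.

[BM1] R. Basu, M. Mj, *First passage percolation on hyperbolic groups*, arXiv:1909.03427.

[BM2] R. Basu, M. Mj, *Geodesic trees and exceptional directions in FPP on hyperbolic groups*, arXiv:2412.03067.

[BM3] R. Basu, M. Mj, *Random trees in hyperbolic FPP*, arXiv:2607.25567.

[BT] I. Benjamini, R. Tessera, *First passage percolation on a hyperbolic graph admits bi-infinite geodesics*, arXiv:1606.02449.

[Bu] O. Busani, *Non-existence of three non-coalescing infinite geodesics with the same direction in the directed landscape*, 2024.

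[C] D. Coupier, *Multiple geodesics with the same direction*, Electron. Commun. Probab. 16 (2011), 517–527.

[CFT] D. Coupier, L. Flammant, V. C. Tran, *Thick trace at infinity for the hyperbolic radial spanning tree*, arXiv:2301.02717.

[DEP] B. Dembin, D. Elboim, R. Peled, *Coalescence of geodesics and the BKS midpoint problem in planar first-passage percolation*, arXiv:2204.02332.

[E] D. Epstein, J. Cannon, D. Holt, S. Levy, M. Paterson, W. Thurston, *Word Processing in Groups*, Jones and Bartlett, 1992.

[F] H. Freudenthal, *Über dimensionserhöhende stetige Abbildungen*, Sitzungsber. Preuss. Akad. Wiss., 1932. The theorem is restated by G. Skordev and V. Valov in arXiv:math/0606009.

[JRS] C. Janjigian, F. Rassoul-Agha, T. Seppäläinen, *Geometry of geodesics through Busemann measures in directed last-passage percolation*, J. Eur. Math. Soc. 25 (2023).

[LP] R. Lyons, Y. Peres, *Probability on Trees and Networks*, Cambridge University Press, 2016.

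[P] *Geodesics with a common direction in the planar corner growth model*, arXiv:2612.13572.
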